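# Light Scattering in Supercooled Molecular Liquids: Error Bounds for Generalised Hydrodynamics, Uniform in the Relaxation Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Microscopic derivations of the constitutive equations of a supercooled molecular liquid replace the memory kernels by their values at zero wave vector. We bound the error of this step for achiral rigid molecules of any shape. We assume that correlations spread at a finite speed and that the slow part of the kernels is a superposition of Debye relaxations. At Brillouin frequencies the error then vanishes with the wave number $q$, uniformly in the structural relaxation times. It is of order $q$ when the fast processes decay exponentially, and of order $1/\ln^2 q$ when they decay algebraically. Both rates are optimal under these assumptions. We deduce error bounds for the spectra and show in which sense the relaxation assumption is necessary.

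## I. Introduction

Brillouin scattering probes a liquid at frequencies $\omega\approx cq$, where $c$ is a sound velocity. On supercooling, the structural relaxation time $\tau$ crosses $1/\omega$ and then exceeds it by many decades. For molecular liquids, this crossover is analysed with the equations of Dreyfus *et al.* [1], which contain four memory kernels.

Franosch, Latz and Pick [2] derived these equations for linear molecules by the Zwanzig-Mori method and obtained Onsager inequalities for the kernels. Schultz and Franosch [3] extended the derivation to arbitrary shapes. Energy conservation was included in [3,4], and a theory independent of the scattering mechanism was given in [5].

In this approach, the kernels are evaluated at $q=0$ because the hydrodynamic poles have been projected out. The step is called a postulate in [5], and no estimate of its error is given there or in [2]. It is harmless for a kernel that decays within a molecular time. In a supercooled liquid, however, the kernels survive beyond $1/cq$, the time a signal needs to cross a wavelength. Simulations also show that the range of the viscosity kernel grows on cooling [6]. Regularity in $q$ at each temperature does not help, since the limit $q\to0$ at fixed $\tau$ leaves the regime $cq\tau\gtrsim1$.

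Here we replace the postulate by an error bound in which $\tau$ does not appear. It rests on two hypotheses, which we do not derive from the Hamiltonian. The first is a finite speed of propagation. The second concerns the time dependence of the kernels at each $q$ separately. Neither implies the postulate by itself.

Section II gives exact expressions for the spectra at finite $q$. Section III proves the bound on the kernels, and Section IV transfers it to the spectra. Section V discusses optimality, necessity and earlier work. Three technical arguments are given in the appendices.

## II. Exact equations at finite wave vector

Consider an isotropic liquid of identical, achiral, rigid molecules of mass $m$, with short-ranged pair forces, in the thermodynamic limit. As in [2], $n$ is the number density, $v^2=k_BT/m$, $(A|B)=\langle\delta A^*\delta B\rangle$ and $\dot A=i\mathcal LA$. With $\mathbf q$ along $z$, the conservation laws read $\dot\rho=iqJ_z$ and $\dot J_k=iq\Pi_{kz}$. The orientation density is

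$$Q_{ij}=N^{-1/2}\sum_{\rm molecules}\alpha_{ij}\,e^{i\mathbf q\cdot\mathbf R},$$

where $\mathbf R$ is the centre of mass and $\alpha\neq0$ is the traceless part of the molecular polarisability, in arbitrary units. For linear molecules, $\alpha_{ij}=\hat u_i\hat u_j-\delta_{ij}/3$.

### A. Static averages

Choose five real symmetric traceless matrices with $E^l{:}E^{l'}=\delta_{ll'}/2$, and put $Q_l=E^l{:}Q$ and $\alpha_l=E^l{:}\alpha$. We let the $Q_l$ include $Q_{xz}$, $Q_{yz}$ and $Q_0=\sqrt3\,Q_{zz}/2$.

At fixed configuration, the linear and angular velocities of the molecules are independent centred Gaussian vectors. Only single-molecule terms therefore contribute to the static current correlations. For every $q$, isotropy gives

$$(J_k|J_{k'})=m^2v^2\delta_{kk'},\qquad(\dot Q_l|J_k)=0,\qquad(\dot Q_l|\dot Q_{l'})=\Omega^2(1+q^2d^2)\delta_{ll'}.$$

Here $\Omega^2=\langle\dot\alpha_l^2\rangle$ and $d^2=v^2\langle\alpha_l^2\rangle/\Omega^2$. For a linear molecule with moment of inertia $I$, $d^2=I/6m$.

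We collect the eight currents and their time derivatives into

$$j=\left(\frac{J_k}{iq\,dmv},\ \frac{\dot Q_l}{\Omega(1+q^2d^2)}\right),\qquad f=i\mathcal Lj=\left(\frac{\Pi_{kz}}{dmv},\ \frac{\ddot Q_l}{\Omega(1+q^2d^2)}\right).\tag{1}$$

The matrix $\chi=(j|j)$ is diagonal, with $\chi^{-1}=\mathrm{diag}(q^2d^2,\,1+q^2d^2)$ in blocks of sizes three and five.

### B. The relaxation modulus and the spectra

Let $\bar P$ project orthogonally to the currents. Define the $8\times8$ relaxation modulus and its transform by

$$g(q,t)=(f|e^{i\bar P\mathcal L\bar Pt}|f),\qquad G(q,\omega)=i\omega\int_0^\infty e^{-i\omega t}g(q,t)\,dt,\tag{2}$$

where $\epsilon=-\mathrm{Im}\,\omega>0$. Time reversal gives $(j|\mathcal L|j)=0$. Block inversion of $\omega-\mathcal L$ then yields

$$(j|(\omega-\mathcal L)^{-1}|j)=-\omega\,\chi Z^{-1}\chi,\qquad Z=G(q,\omega)-\omega^2\chi.\tag{3}$$

In the scattering model of [2], polarisations $\mathbf e,\mathbf e'$ select the variable $X=a\,(\mathbf e\cdot\mathbf e')\rho+b\,\mathbf e\cdot Q\cdot\mathbf e'$. Its derivative is a combination of the currents. The real vector $w=(j|\dot X)$ does not depend on $q$:

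$$w_x=w_y=0,\qquad w_z=-a\,(\mathbf e\cdot\mathbf e')\,mv/d,\qquad w_l=2b\Omega\;\mathbf e\cdot E^l\cdot\mathbf e'.$$

Using $(\omega-\mathcal L)^{-1}=\omega^{-1}+\omega^{-2}\mathcal L+\omega^{-2}\mathcal L(\omega-\mathcal L)^{-1}\mathcal L$, we obtain

$$I(q,\omega)\equiv\mathrm{Im}\,(X|(\omega-\mathcal L)^{-1}|X)=\mathrm{Im}\,\frac{(X|X)-w^TZ^{-1}w}{\omega}.\tag{4}$$

This is the exact spectrum at frequency $\mathrm{Re}\,\omega$, convolved with a Lorentzian of half-width $\epsilon$. Energy fluctuations have not been discarded: heat diffusion is part of the $q$ dependence of $g$.

### C. The long-wavelength approximation

The operator $\bar P\mathcal L\bar P$ annihilates $\rho$ and $Q$. If $P_d$ projects on these densities and $R'(t)$ is the reduced evolution of [2], it follows that

$$g(q,t)=(f|P_d|f)+(f|R'(t)|f).\tag{5}$$

As $q\to0$, the first term becomes diagonal. It contains the isothermal sound velocity $c$ and the libration frequency $\omega_0$. The second term gives the bulk and shear viscosities $\eta_b,\eta_s$, the rotational friction $\Gamma'$ and the rotation-translation coupling $\mu$ of [2]. The nonzero elements of the symmetric matrix $g(0,t)$ are

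$$\begin{aligned}
&mnd^2g_{zz}=mnc^2+\eta_b+\tfrac43\eta_s,&&mnd^2g_{xx}=mnd^2g_{yy}=\eta_s+\eta_r,\\
&g_{ll}=\omega_0^2+\Gamma',&&g_{x,xz}=g_{y,yz}=\tfrac{\sqrt3}{2}g_{z,0}=-\Omega\mu/(dmv).
\end{aligned}\tag{6}$$

The kernel $\eta_r$ is absent from [2,3], where $\Pi$ is taken to be symmetric. For non-central forces, angular momentum balance gives $\Pi_{xz}-\Pi_{zx}=-\dot s_y$ at $q=0$, where $\mathbf s$ is the density of intrinsic angular momentum [7]. This axial vector is uncorrelated with scalars and with symmetric second-rank tensors, so that

$$\eta_r(t)=\frac{n}{4k_BT}(\dot s_y|e^{i\mathcal Lt}|\dot s_y).$$

Kernels are transformed as $\eta(\omega)=i\int_0^\infty e^{-i\omega t}\eta(t)\,dt$. With $\mathsf I$ the inertia tensor, $(s_y|s_y)=k_BT\,\mathrm{tr}\,\mathsf I/3$. The resolvent identity above and $\|(\omega-\mathcal L)^{-1}\|\le1/\epsilon$ give

$$|\omega\eta_r(\omega)|\le\frac{n\,\mathrm{tr}\,\mathsf I}{12}\,|\omega|^2\left(1+\frac{|\omega|}{\epsilon}\right).\tag{7}$$

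Generalised hydrodynamics evaluates $(X|X)$ at $q\to0$ and replaces $Z$ by

$$Z_0=G(0,\omega)-\omega^2\chi_0,\qquad\chi_0^{-1}=\mathrm{diag}(q^2d^2,\,1).\tag{8}$$

We call the resulting spectrum $I_0$. In the VV geometry, for example, block inversion gives

$$-w^TZ_0^{-1}w=-\frac{4b^2\Omega^2}{3D}+\frac{q^2m^2v^2\,[a+2b\Lambda'r/3mn]^2}{\omega^2-q^2c^2-q^2\omega(\eta_b+\frac43\eta_T)/mn},$$

with $\Lambda'=n\Omega^2/k_BT$, $D=\omega_0^2+\omega\Gamma'-\omega^2$, $r=\omega\mu/D$ and $\eta_T=\eta_s-\Lambda'Dr^2/\omega$. This is the VV formula of [2]. Their VH formula follows in the same way, with $\eta_T+\eta_r$ in the transverse propagator.

## III. The wave-vector dependence of the memory kernels

Below, $\|\cdot\|$ is the operator norm, and $C$ denotes numerical constants that depend on no parameter.

### A. Finite speed of propagation

The first hypothesis concerns the true dynamics.

**(L)** *The time correlation functions of $\rho$, $Q$, $\Pi$ and $\ddot Q$ are spatial Fourier transforms of measures $c(d\mathbf r,t)$ with $\int e^{\kappa|\mathbf r|}\,|c|(d\mathbf r,t)\le\mathrm{const}\times e^{\lambda t}$ for $t\ge0$.*

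Correlations are thus exponentially small outside the cone $\kappa|\mathbf r|\le\lambda t$. Critical points and unscreened long-range forces are excluded.

We first show that the modulus inherits this property. Decrease $\kappa$, if needed, so that $\kappa d\le1/2$. Then $F(q,t)=(f|e^{i\mathcal Lt}|f)$ is holomorphic for complex $|q|<\kappa$. There $\|\chi^{-1}\|\le2$, and $\|F\|\le Me^{\lambda t}$ for some $M$. Inversion symmetry makes $F$ even in $q$.

The transform of $F$ is $\omega^2(j|(\omega-\mathcal L)^{-1}|j)-\omega\chi$. Equation (3) therefore gives $g(\omega)=F(\omega)-F(\omega)(\omega\chi)^{-1}g(\omega)$, or

$$g(t)=F(t)+\int_0^tdt'\left[\int_0^{t-t'}F(t'')\,dt''\right]\chi^{-1}g(t').$$

The iteration series of this equation is dominated term by term by that of $Me^{\lambda t}\cosh(\sqrt{2M}\,t)$. Hence $g$ is even and holomorphic in $q$, with

$$\|g(q,t)\|\le Me^{t/t_0}\quad(|q|<\kappa),\qquad t_0^{-1}=\lambda+\sqrt{2M}.\tag{9}$$

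Put $q_0=\kappa/4$ and define the velocity $u=1/(q_0t_0)$. For real $q$, unitarity gives $\|g(q,t)\|\le\|g(q,0)\|\le M$. In either half of the disc $|q|<\kappa$, the arc has harmonic measure $\frac2\pi\arctan[2\kappa|\mathrm{Im}\,q|/(\kappa^2-|q|^2)]$. The two-constants theorem then yields

$$\|g(q,t)\|\le Me^{ut|\mathrm{Im}\,q|}\qquad(|q|\le\kappa/2).\tag{10}$$

By the Schwarz lemma, $g(q,t)-g(0,t)=O(Mq^2u^2t^2)$ for $t\ge t_0$. At Brillouin times this bound is of order $M$, so a second ingredient is needed.

### B. Relaxation

Let $\Phi$ be a concave, increasing, unbounded function with $0\le\Phi(t)\le t/t_0$. We choose $M$ large enough to serve both in (9) and in the following hypothesis.

**(R)** *For real $|q|\le q_0$, there is a decomposition $g=g_s+g_f$, measurable in $q$, with*

$$g_s(q,t)=\int_{[0,\infty)}e^{-\gamma t}\,\sigma_q(d\gamma),\qquad\int\|\sigma_q(d\gamma)\|\le M,\qquad\|g_f(q,t)\|\le Me^{-\Phi(t)}.\tag{11}$$

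The rates $\gamma$ are unrestricted. The matrix weights $\sigma_q$ need be neither positive nor continuous in $q$. Thus $g_s$ can contain Cole-Davidson and Kohlrausch relaxations, secondary processes, heat diffusion and a frozen component. Oscillatory transients belong to $g_f$.

This is the form commonly given to the kernels in fits. Its physical content is that whatever slows down on cooling is relaxational, so that $M$ and $\Phi$ can be kept fixed while $\tau$ diverges.

Define a time $t_*(t)$, a length $\ell(t)$ and a number $\delta(t)$ by

$$t_*\,\Phi(t_*)=t,\qquad\ell=ut_*,\qquad\delta=\left(\frac{\ell}{ut}\right)^2=\frac1{\Phi(t_*)^2}.\tag{12}$$

Then $\delta$ decreases to zero, and $\delta(t)\ge t_0/t$. Also $\ell(xt)\le\max(1,x)\,\ell(t)$ for $x>0$. Finally, let $t_f=\int_0^\infty e^{-\Phi}dt$, which may be infinite. The two main cases are:

| Decay of $g_f$ | $\ell(t)$ | $\delta(t)$ |
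|---|---|---|
| $e^{-t/t_f}$ | $u\sqrt{t_ft}$ | $t_f/t$ |
| $(1+t/\beta t_0)^{-\beta}$ | $\sim ut/[\beta\ln(t/t_0)]$ | $\sim[\beta\ln(t/t_0)]^{-2}$ |

**Theorem 1.** *Assume (L) and (R). For real $|q|\le q_0$ and $t>0$,*

$$\|g(q,t)-g(0,t)\|\le CM\left[q^2\ell(t)^2+e^{-\Phi(t)/128}\right].\tag{13}$$

*For $\epsilon=-\mathrm{Im}\,\omega>0$, with $\delta=\delta(1/|\omega|)$,*

$$\|G(q,\omega)-G(0,\omega)\|\le CM\left[\left(1+\frac{u^2q^2}{|\omega|^2}\right)\delta+|\omega|\min\left(t_f,\frac\delta\epsilon\right)\right].\tag{14}$$

*If $t_f<\infty$, (14) also holds for real $\omega\ne0$, with the minimum equal to $t_f$.*

The right-hand sides do not involve the rates $\gamma$. At Brillouin frequencies, $|\omega|\sim uq$, the error is $O(Muqt_f)$ in the exponential case and $O(M/\ln^2(q_0/q))$ in the algebraic case.

### C. Proof of Theorem 1

The part of $g_s$ at a large distance must be small at early times, because no signal has arrived there. Since $g_s$ is bounded and analytic for $\mathrm{Re}\,t>0$, it then stays small long after the signal has passed. We make this quantitative in units where $t_0=1$. Symmetrising in $q$, we may take $g_s$ and $g_f$ to be even.

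*Early times.* Put $q=q_0\sin\theta$ and regard all functions as periodic in $\theta$. Let $V_\nu$ be the de la Vallée-Poussin operator. Its Fourier multiplier equals 1 for $|k|\le\nu$ and falls linearly to 0 at $|k|=2\nu$. It is twice one Fejér mean minus another, so its norm on bounded functions is at most 3.

Since $\cosh2<4$, (9) holds for $|\mathrm{Im}\,\theta|\le2$. The $k$-th Fourier coefficient of $g$ is therefore bounded by $Me^{t-2|k|}$. For $0\le t\le\nu$, this gives $\|(1-V_\nu)g\|\le Me^{-\nu}$. Subtracting $g_f$, and using $\Phi(\nu/2)\ge\Phi(\nu)/2$ and $\Phi(\nu)\le\nu$, we find

$$\|(1-V_\nu)g_s\|\le5Me^{-\Phi(\nu)/2}\qquad(\nu/2\le t\le\nu).$$

*Late times.* For each $\theta$, the function $(1-V_\nu)g_s$ is holomorphic in $\mathrm{Re}\,t>0$ and bounded there by $4M$. Apply the lemma of Appendix A to its matrix elements between unit vectors. For $T=|t|\ge\nu$ and $|\arg t|\le\pi/4$, it gives

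$$\|(1-V_\nu)g_s\|\le5M\exp\left[-\frac{\nu\,\Phi(\nu)}{32\,T}\right].\tag{15}$$

*Sum over distances.* We claim that, throughout this sector,

$$\|g_s(q,t)-g_s(0,t)\|\le CM\left[q^2\ell(T)^2+e^{-\Phi(T)/128}\right].\tag{16}$$

If $\Phi(T)<4$, this follows from $\|g_s\|\le M$. Otherwise $t_*=t_*(T)$ lies between $2$ and $T/2$. Put $\nu_k=2^k\lceil t_*\rceil$, and let $K\ge0$ be the largest index with $\nu_K\le T$. Then

$$\nu_k\Phi(\nu_k)\ge2^kT,\qquad\nu_K\Phi(\nu_K)\ge T\,\Phi(T)/4.$$

Now write

$$g_s=V_{\nu_0}g_s+\sum_{k=0}^{K-1}(V_{\nu_{k+1}}-V_{\nu_k})g_s+(1-V_{\nu_K})g_s.$$

The first term has degree at most $2\nu_0$ in $\theta$ and norm at most $3M$. By (15), the $k$-th term of the sum has degree at most $4\nu_k$ and norm at most $10Me^{-2^k/32}$. The last term has norm at most $5Me^{-\Phi(T)/128}$.

For an even trigonometric polynomial $p$ of degree $\nu$, Bernstein's inequality gives $\|p(\theta)-p(0)\|\le\frac12\theta^2\nu^2\sup\|p\|$. The left side of (16) is therefore at most

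$$M\theta^2\nu_0^2\Big[6+80\sum_{k\ge0}4^ke^{-2^k/32}\Big]+10Me^{-\Phi(T)/128}.$$

For $|\theta|\le\pi/2$ we have $|\theta|\nu_0\le\pi|q|\ell(T)$, which proves (16). Adding $g_f$ proves (13).

*Frequency domain.* Now put $T=1/|\omega|$ and $t_*=t_*(T)$. Concavity gives $\Phi(y)\ge y\,\Phi(t_*)/t_*$ for $y\le t_*$. Splitting the integral at $t_*$, we find for $x,\epsilon'>0$

$$\int_0^\infty e^{-\epsilon'y-x\Phi(y)}dy\le\frac{t_*}{x\Phi(t_*)}+\frac{e^{-x\Phi(t_*)}}{\epsilon'}\le\delta\left(\frac Tx+\frac1{x^2\epsilon'}\right).\tag{17}$$

In the transform of $g_s$, rotate the contour to $\arg t=-\frac12\arg(i\omega)$. This ray lies in the sector of (16), and on it $|e^{-i\omega t}|\le e^{-|t|/\sqrt2T}$. The first term of (16) contributes at most $CMq^2\ell(T)^2=CM\delta\,u^2q^2/|\omega|^2$. By (17), the second contributes at most $CM\delta$.

The transform of $g_f$ contributes at most $2M|\omega|\int_0^\infty e^{-\epsilon y-\Phi(y)}dy$. This is bounded by $2M|\omega|t_f$ and, by (17), also by $4M|\omega|\delta/\epsilon$. Thus (14) holds. If $t_f<\infty$, both transforms are continuous up to real $\omega\ne0$. ∎

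The proof uses (L) only through evenness, holomorphy and (9). An integrable long-time tail $h$ that has these properties by itself can therefore be subtracted from $g$ first. This adds $2|\omega|\int_0^\infty\sup_q\|h\|\,dt$ to (14). If the rest of $g_f$ decays exponentially, the Brillouin error remains of order $q$.

## IV. The accuracy of the light-scattering spectra

Near a Brillouin resonance $Z_0$ is almost singular, so a small error in the kernels could be amplified. Put $\Delta=Z-Z_0$. Then

$$\|\Delta\|\le\|G(q,\omega)-G(0,\omega)\|+|\omega|^2q^2d^2,$$

and Theorem 1 bounds the first term.

For a matrix, write $\mathrm{Im}\,G=(G-G^\dagger)/2i$. The Onsager inequalities of [2], with $\mathrm{Im}\,\eta_r\ge0$, ensure that $\mathrm{Im}\,G(0,\omega)\ge0$ for $\omega>0$. The margin by which this holds controls the amplification. A finite instrumental resolution controls it without any such margin.

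**Theorem 2.** *Assume (L) and (R), and let $0<q\le q_0$.*

*(a) Let $t_f<\infty$ and $\omega>0$. Suppose that the least eigenvalue $G''$ of $\mathrm{Im}\,G(0,\omega)$ is positive and that $\zeta=\|\Delta\|/G''<1$. Then, for all $a$, $b$ and all polarisations,*

$$\frac{1-\zeta}{(1+\zeta)^2}\,I_0\le I\le\frac{1+\zeta}{(1-\zeta)^2}\,I_0.\tag{18}$$

*(b) Fix $A>1$. There are constants $q_1,C'>0$ such that, for $q<q_1$ and $uq/A\le\epsilon\le|\omega|\le Auq$,*

$$\epsilon\,|I(q,\omega)-I_0(q,\omega)|\le C'\,\delta(1/uq).\tag{19}$$

*This remains true if $\eta_r$ is omitted from $I_0$. The constants depend only on $A$, $a$, $b$, $v$, the molecular constants, the bounds in (L) and (R), and a lower bound on $\omega_0$.*

A line of finite weight, observed with resolution $\epsilon$, has a height of at most order $1/\epsilon$. Thus (19) bounds the error in the spectral weight per resolution element. It holds at any fixed resolving power, from the normal liquid to the arrested state.

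*Proof of (a).* Let $B=\mathrm{Im}\,Z_0=\mathrm{Im}\,G(0,\omega)$ and $|x|_B^2=x^\dagger Bx$. Then $(1-\zeta)B\le\mathrm{Im}\,Z\le(1+\zeta)B$, so $Z$ and $Z_0$ are invertible. Put $x=Z^{-1}w$ and $x_0=Z_0^{-1}w$. Equation (4) gives

$$\omega I=x^\dagger(\mathrm{Im}\,Z)x,\qquad\omega I_0=|x_0|_B^2.$$

The difference $y=x-x_0$ obeys $Z_0y=-\Delta x$. Hence $|y|_B^2=\mathrm{Im}(y^\dagger Z_0y)\le\zeta\,|y|_B|x|_B$. It follows that $(1-\zeta)|x|_B\le|x_0|_B\le(1+\zeta)|x|_B$, which gives (18).

*Proof of (b).* The transform of the second term of (5) has a nonnegative imaginary part. At $q=0$, the first term is at least $\mathrm{diag}(0,\omega_0^2)$. Therefore

$$\mathrm{Im}(Z_0/\omega)\ge\epsilon\,\mathrm{diag}\left(\frac1{q^2d^2},\frac{\omega_0^2}{|\omega|^2}\right).$$

In the stated window, this implies $\|Z_0^{-1}\|\le K_0\equiv A^2\max(d^2/u^2,\omega_0^{-2})$.

In the same window, $\delta(1/|\omega|)\le A^2\delta(1/uq)$ and $\delta(1/uq)\ge q/q_0$. By (14), $\|\Delta\|=O(\delta(1/uq))$, which tends to zero with $q$. Once $K_0\|\Delta\|\le1/2$, the Neumann series gives

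$$\|Z^{-1}-Z_0^{-1}\|\le2K_0^2\|\Delta\|.$$

By (L) and inversion symmetry, $(X|X)$ differs from its limit by $O(q^2)$. Inserting both estimates into (4) proves (19). By (7), omitting $\eta_r$ perturbs $Z_0$ by only $O(q^2)$, and the same argument applies. ∎

## V. Optimality and comparison with previous approaches

### A. The rate cannot be improved

Call a scalar function $g(q,t)$ *admissible* if it has the following properties:

- It is even and holomorphic in $q$ and obeys (9).
- It obeys (R) with positive weights.
- For real $q$, the function $g(q,|t|)$ has a nonnegative spectrum, as the Onsager inequalities require.

**Theorem 3.** *For every $\Phi$ and every time $T$ with $\Phi(T)\ge1$, there is an admissible $g$ such that, for real $q$ with $|q|\ell(T)\le1$,*

$$|g(q,T)-g(0,T)|\ge\frac MC\,q^2\ell(T)^2,\qquad|G(q,-i/T)-G(0,-i/T)|\ge\frac MC\,q^2\ell(T)^2.$$

The construction is given in Appendix B. At $q=1/uT$, the lower bounds equal $M\delta(T)/C$. Both Brillouin rates, including the logarithmic one, are thus optimal among admissible kernels. We do not claim that a molecular Hamiltonian realises these examples.

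### B. The role of the hypotheses

Neither hypothesis can simply be dropped. Consider the kernels

$$Me^{-t/\tau}\cos(qut/4),\qquad M\exp[-(1+u^2q^2\tau^2)\,t/\tau].$$

The first obeys (9) uniformly in $\tau$, and the second obeys (R) uniformly in $\tau$. Both are analytic in $q$, have positive spectra and reduce to a Maxwell model at $q=0$. Yet both differ from that model by an amount of order $M$ at $t=\tau=1/uq$, however small $q$ is.

Given (L), relaxational behaviour on the Brillouin scale is exactly what is required. Take a sequence of states obeying (L) with fixed constants, and times $T_k\to\infty$. Put

$$h_k(p,y)=g_k(p/uT_k,\;yT_k).$$

Call the sequence *relaxational at $p$* if there are Debye superpositions $s_k(p,y)$, of total weight at most $M$, such that $h_k(p,y)-s_k(p,y)\to0$ for every $y>0$.

**Theorem 4.** *Suppose that the sequence is relaxational at $p=0$. Then $h_k(p,y)-h_k(0,y)\to0$ for all real $p$ and all $y>0$ if and only if the sequence is relaxational at every real $p$.*

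The proof is in Appendix C. A description by $q$-independent Debye superpositions therefore already presupposes this qualitative form of (R).

### C. Relation to earlier work

References [2-4] give the form of the equations and microscopic expressions for the kernels. In Section II we recovered the formulas of [2]. The new content is the proof that they approximate the true spectra uniformly in $\tau$, together with the optimal rate for the kernels. The bounds also cover the neglect of heat conduction and of the antisymmetric stress in [2].

Finite propagation speed is known to constrain transport. Hartman, Hartnoll and Mahajan [8] argued that a diffusivity is at most of order $u^2\tau_{\rm eq}$, where $\tau_{\rm eq}$ is the local equilibration time. Rigorous causality bounds are given in [9-11]. For models with finitely many fields, Serantes [11] also proved that the memory kernel stays inside the light cone, the counterpart of our (10).

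In a supercooled liquid, $\tau_{\rm eq}$ is the structural relaxation time. A diffusivity $u^2\tau$ is that of the second kernel in Section V B, so a bound of this size cannot justify the long-wavelength approximation. In the exponential case, Theorem 1 replaces $\tau$ by $t_f$ for the spreading of the kernel, although the viscosity itself grows with $\tau$. Our condition (R) refers to real wave numbers, whereas the relaxational spectra of [10] are defined at imaginary ones.

The combination of finite speed with analyticity in time is a known idea. It underlies Hegerfeldt's theorem [12], whose argument we adapt in Appendix C. It is also close to the Gaussian bounds of Carne [13] and of Coulhon and Sikora [14], which concern reversible Markov chains and analytic semigroups. Here the underlying dynamics is unitary, and only one part of the kernel is analytic in time. The remainder sets the length $\ell$, and the proof needs no semigroup property.

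## VI. Summary and final remarks

Under (L) and (R), the relaxation modulus varies appreciably with $q$ only on a scale of at least $1/\ell(t)$. The length $\ell(t)$ grows more slowly than $t$ and does not depend on the structural relaxation times. The Brillouin spectra of [2] are then asymptotically exact throughout the liquid-to-glass crossover, for achiral rigid molecules of any shape.

Three limitations remain:

- The hypotheses are assumptions about the dynamics. We have not proved them for any interacting Newtonian liquid.
- The constant $C$ produced by the proof is large. The theorems fix the order of the error, and do not yet give a numerical error bar for a particular experiment.
- Theorem 2 uses the scattering model of [2], which omits interaction-induced scattering. Theorem 1 does not depend on that model.

## Appendix A: Propagation of smallness

**Lemma.** *Let $\phi$ be holomorphic with $|\phi|\le1$ for $\mathrm{Re}\,t>0$. Suppose that $|\phi|\le e^{-H}$ on $[\nu/2,\nu]$, with $H\ge0$. Then $|\phi(t)|\le e^{-H\nu/16|t|}$ for $|t|\ge\nu$ and $|\arg t|\le\pi/4$.*

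By scaling, take $\nu=1$. The function

$$U(t)=\int_{1/2}^1\ln\left|\frac{t+y}{t-y}\right|dy$$

is continuous in the closed right half-plane and harmonic off the segment $[1/2,1]$. It vanishes on the imaginary axis and at infinity. On the segment, $U\le\frac12\ln2+\frac12(1+\ln4)<2$.

Off the segment, $\ln|\phi|+HU/2$ is subharmonic and has nonpositive boundary values. It is therefore nonpositive. Moreover,

$$\ln\left|\frac{t+y}{t-y}\right|=-\frac12\ln\left(1-\frac{4y\,\mathrm{Re}\,t}{|t+y|^2}\right)\ge\frac{2y\,\mathrm{Re}\,t}{(|t|+1)^2}.$$

Thus $U(t)\ge\frac34\,\mathrm{Re}\,t/(|t|+1)^2$, which is at least $1/(8|t|)$ in the stated region. ∎

## Appendix B: A kernel that attains the bound

Let $\psi(x)=x^2(1+x)^{-3}e^{-1/x}$. Both $\psi$ and $\psi'$ are $O(1/|1+x|)$ for $\mathrm{Re}\,x>0$. By the Paley-Wiener theorem,

$$\psi(x)=\int_0^\infty e^{-\gamma x}k(\gamma)\,d\gamma,$$

where $k$ is real and both $k$ and $\gamma k$ are square integrable. Hence $k$ is integrable. Let $\psi_+$ be the same integral with $|k|$ in place of $k$.

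Choose a smooth cutoff $0\le\vartheta\le1$, equal to 1 on $[0,1/2]$ and to 0 on $[1,\infty)$. With $t_*=t_*(T)\le T$ and $\ell=ut_*$, define

$$g(q,t)=c_0M\left\{\psi_+(t/T)+B_0e^{-t/t_*}+\cos(q\ell/8)\,\psi(t/T)\,[1-\vartheta(t/t_*)]\right\}.$$

The numerical constants $B_0$ and $c_0$ are chosen below.

*Locality.* The last term vanishes for $t\le t_*/2$. For later times and $|q|<\kappa$, we have $|\cos(q\ell/8)|\le e^{t_*/2t_0}\le e^{t/t_0}$.

*Relaxation.* Take for $g_f$ the term containing $\vartheta$. It vanishes for $t\ge t_*$. For $t\le t_*$,

$$\psi(t/T)\le e^{-T/t_*}=e^{-\Phi(t_*)}\le e^{-\Phi(t)}.$$

The other terms form a Debye superposition with positive weights, since $|k|+k\cos(q\ell/8)\ge0$.

*Positivity.* As a function of $t/t_*$, the even extension of $g_f/c_0M$ is supported in $[-1,1]$. It and its first two derivatives are bounded by a numerical constant. Its Fourier transform in $t$ is therefore at most $Ct_*/(1+\omega^2t_*^2)$ in modulus. A large enough $B_0$ makes the Lorentzian spectrum of $B_0e^{-|t|/t_*}$ dominate it. A small enough $c_0$ then ensures (9) and (11).

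*Lower bounds.* The difference $g(0,t)-g(q,t)$ is nonnegative. For $t\ge T$ it equals $c_0M[1-\cos(q\ell/8)]\,\psi(t/T)$. Since $G(q,-i/T)=T^{-1}\int_0^\infty e^{-t/T}g\,dt$, both bounds of Theorem 3 follow. ∎

## Appendix C: Proof of Theorem 4

If $h_k(p,y)-h_k(0,y)\to0$, the approximants at $p=0$ serve for every $p$.

Conversely, let the sequence be relaxational at every real $p$. By (10), $\|h_k(p,y)\|\le Me^{y|\mathrm{Im}\,p|}$ on discs that exhaust the complex $p$ plane. The functions $s_k(p,\cdot)$ are holomorphic and bounded by $M$ for $\mathrm{Re}\,y>0$.

Start from any subsequence. Montel's theorem and a diagonal argument give a further subsequence along which $s_k(p,\cdot)$ converges for all rational $p$. By Vitali's theorem in $p$, for every $y>0$ the functions $h_k(\cdot,y)$ then converge to an entire function $h(\cdot,y)$ obeying the same bound. By Vitali's theorem in $y$, for every real $p$ the limit extends holomorphically to $\mathrm{Re}\,y>0$. The extension is bounded by $M$ and continuous in $p$.

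By the Paley-Wiener-Schwartz theorem, the spatial Fourier transform of $h(\cdot,y)$ is supported in $|z|\le y$. Pair it with a smooth test function whose compact support excludes $z=0$. The result is holomorphic in $y$ and vanishes for small $y>0$, so it vanishes identically.

The transform is therefore supported at $z=0$, and $h$ is a polynomial in $p$. Being bounded on the real axis, it is constant in $p$. Since the initial subsequence was arbitrary, the theorem follows. ∎
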